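\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{them}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{\textbf{The Estes--Guralnick Problem for Quintics:\\ Three Arithmetic Criteria}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monic integer polynomial is called \textit{realizable} if it is the minimal
polynomial of a symmetric integer matrix. Five is the only degree in which it
is unknown whether every separable totally real polynomial is realizable.
Elgamal conjectured that for every monic irreducible totally real quintic $f$,
the square $f^2$ is the characteristic polynomial of a symmetric integer
matrix. We prove this under each of three arithmetic hypotheses. For example,
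it holds if the field $K$ defined by $f$ has odd discriminant, $f$ is
irreducible modulo $5$, and the narrow class number of $K(\sqrt5)$ is not
divisible by $4$. The conjecture is not settled in general.
\end{abstract}

\section{Introduction}

All polynomials in this paper are monic and have integer coefficients. Such a
polynomial is \textit{totally real} if all its roots are real, and it is
\textit{realizable} if it is the minimal polynomial of a symmetric integer
matrix. A realizable polynomial is separable and totally real.

Estes and Guralnick \cite{EG} conjectured the converse in 1993, and proved it
in degrees up to four. Dobrowolski \cite{D} showed that it fails in general.
McKee \cite{M} found counterexamples of degree six, and McKee and Yatsyna
\cite{MY} found them in every degree from six on. This leaves the question:
``Is every separable totally real quintic realizable?'' By \cite{EG}, only
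irreducible quintics need to be considered.

Elgamal \cite{E} recently proved, by equidistribution of adelic periods, that
$f^4$ is the characteristic polynomial of a symmetric integer matrix for all
irreducible totally real quintics $f$ outside finitely many translation
classes. The exceptional classes are not computed. He also proposed the
following stronger statement, to which his method does not apply.

\medskip
\noindent\textbf{Conjecture (Elgamal \cite[Conjecture 21]{E}).}
\textit{For every irreducible totally real quintic $f$, there is a symmetric
integer matrix with characteristic polynomial $f^2$.}
\medskip

Let $K$ be the field generated by a root of $f$. A classical construction
gives the conjecture when the different of $K$ is a square in the narrow class
group (Lemma \ref{ideal}). We do not prove the whole conjecture. We prove it
under three other hypotheses, none of which requires the discriminant to be
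large: one on the narrow class group of $K(\sqrt5)$ (Theorem \ref{main}), one
on the primes above $2$ (Theorem \ref{two}), and one on a single resultant
(Theorem \ref{res}).

The use of unimodular lattices in this problem is not new; see
\cite{F,B,EG,E}. The difficulty in degree five is that the lattice one
constructs may be $\Z^2\oplus E_8$ rather than $\Z^{10}$. Our main observation
is that if the golden ratio acts on $\Z^2\oplus E_8$, then it preserves the
summand $\Z^2$. A single congruence modulo $4$ is then the only obstacle to
replacing this lattice by $\Z^{10}$.

Section 2 collects the known facts that we use. Section 3 treats the
criterion involving $\sqrt5$, and Section 4 the two criteria that depend on
the prime $2$. Section 5 describes the cases that remain open.

\section{Preliminaries}

A \textit{lattice} is always positive definite, and its inner product is
written $x\cdot y$. The \textit{norm} of a vector $x$ is $x\cdot x$. A vector
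$w$ of a unimodular lattice $L$ is \textit{characteristic} if
$x\cdot x\equiv x\cdot w\pmod 2$ for all $x\in L$.

\begin{them}[Kneser \cite{K}]\label{kneser}
Every unimodular lattice of rank $5$ is isometric to $\Z^5$. Every unimodular
lattice of rank $10$ is isometric to $\Z^{10}$ or to $\Z^2\oplus E_8$.
\end{them}

The lattice $E_8$ is even, and each of its vectors of norm $2$ modulo $4$ is
congruent modulo $2E_8$ to a vector of norm $2$ (see \cite{CS}). The only
vectors of norm $1$ in $\Z^2\oplus E_8$ are the vectors $\pm e_1,\pm e_2$ of
$\Z^2$, and $e_1+e_2$ is characteristic.

Let $K$ be a totally real number field, with ring of integers $\OO_K$,
different $\dd_K$ and trace $\Tr_K$ to $\Q$. An \textit{$\OO_K$-lattice} is a
unimodular lattice $L$ which is an $\OO_K$-module such that
$(ax)\cdot y=x\cdot(ay)$ for all $a\in\OO_K$. There is then a unique symmetric
$\OO_K$-bilinear form $B:L\times L\to\dd_K^{-1}$ with
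$x\cdot y=\Tr_KB(x,y)$. We put $Q(x)=B(x,x)$.

We call a totally real quintic field $K$ \textit{good} if some $\OO_K$-lattice
is isometric to $\Z^{10}$. In that case, let $\theta\in\OO_K$ have minimal
polynomial $f$ of degree five. The matrix of $\theta$ in an orthonormal basis
is integral and symmetric, and its characteristic polynomial is $f^2$. So
Elgamal's conjecture holds for every quintic that defines a good field.

A fractional ideal is a \textit{narrow square} if it equals $\delta J^2$ for
some fractional ideal $J$ and some totally positive $\delta$. Equivalently,
every quadratic character of the narrow class group $Cl^+(K)$ is trivial on it.

\begin{lemma}[cf.\ Faddeev \cite{F}, Bender \cite{B}]\label{ideal}
An $\OO_K$-lattice of rank $[K:\Q]$ exists if and only if $\dd_K$ is a narrow
square. In particular, a totally real quintic field is good if its different
is a narrow square.
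\end{lemma}

\begin{proof}
Such a lattice is a fractional ideal $I$ with $x\cdot y=\Tr_K(\delta xy)$ for
some totally positive $\delta$. The dual of $I$ for this form is
$(\delta\dd_KI)^{-1}$, so $I$ is unimodular exactly when
$\delta I^2\dd_K=\OO_K$. In degree five, Theorem \ref{kneser} gives
$I\oplus I\cong\Z^{10}$.
\end{proof}

\begin{them}[Hecke \cite{H}]\label{hecke}
The different of a number field is a square in the ordinary ideal class group.
\end{them}

Suppose now that $2$ is unramified in $K$. Congruences modulo $2$ and $4$ will
be taken in the ring of elements of $K$ that are integral at all primes above
$2$. This ring contains $\dd_K^{-1}$. Since $\OO_K/2\OO_K$ is a product of
finite fields, squaring is bijective on it and its trace form is
non-degenerate. Hence, for $c$ integral at $2$,
\begin{equation}\label{frob}
\Tr_K(c^2)\equiv\Tr_K(c)\pmod2,
\end{equation}
\begin{equation}\label{nondeg}
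\Tr_K(ca^2)\equiv0\pmod 2\ \text{ for all }a\in\OO_K
\quad\Longrightarrow\quad c\equiv0\pmod2 .
\end{equation}

\begin{lemma}\label{char}
Let $2$ be unramified in $K$, and let $w$ be a characteristic vector of an
$\OO_K$-lattice $L$. Then $Q(x)\equiv B(x,w)^2\pmod2$ for every $x\in L$.
\end{lemma}

\begin{proof}
For $a\in\OO_K$, Eq.~(\ref{frob}) gives
\[
\Tr_K(a^2Q(x))=(ax)\cdot(ax)\equiv(ax)\cdot w=\Tr_K(aB(x,w))
\equiv\Tr_K(a^2B(x,w)^2)\pmod 2.
\]
Now apply Eq.~(\ref{nondeg}).
\end{proof}

\section{A criterion involving $\sqrt5$}

In this section $K$ is a totally real quintic field of odd discriminant. We
put $M=K(\sqrt5)$ and $\varphi=(1+\sqrt5)/2$, and we write $N$ for the norm
from $M$ to $K$. The field $M$ is totally real of degree $10$, and $2$ is
unramified in it. We shall prove the following.

\begin{them}\label{main}
Suppose that the Sylow $2$-subgroup of $Cl^+(M)$ is cyclic, and that every
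prime of $K$ above $5$ is a narrow square. Then $K$ is good.
\end{them}

The proof rests on four lemmas. In all of them we are given a totally positive
$\delta\in M$ and a fractional ideal $L$ of $M$ such that
\begin{equation}\label{data}
\delta L^2\dd_M=\OO_M .
\end{equation}
With $x\cdot y=\Tr_M(\delta xy)$, the ideal $L$ is an $\OO_M$-lattice of rank
$10$. It is therefore also an $\OO_K$-lattice.

\begin{lemma}\label{eps}
Let $w$ be a characteristic vector of $L$, and put $\varepsilon=\delta w^2$.
Then $\varepsilon\equiv1\pmod2$, and $z\mapsto zw$ induces an isomorphism
$\OO_M/2\OO_M\to L/2L$.
\end{lemma}

\begin{proof}
By Eq.~(\ref{data}), an element $x\in L$ generates $L$ at all primes above $2$
if and only if $\delta x^2$ is a unit at these primes. Choose such an $x$.
Lemma \ref{char}, applied over $M$, gives
$\delta x^2\equiv(\delta xw)^2=\delta x^2\varepsilon\pmod2$. Hence
$\varepsilon\equiv1\pmod 2$. In particular $w$ itself generates $L$ at the
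primes above $2$.
\end{proof}

It follows that
\[
\tau=\tfrac12\Tr_{M/K}(\varepsilon)
\]
is integral at $2$. For $a,b\in\OO_K$ we have
\begin{equation}\label{aw}
(aw)\cdot(bw)=2\Tr_K(ab\tau).
\end{equation}

\begin{lemma}\label{half}
The module $L_1=\OO_Kw+2L$, with the inner product $\frac12\,x\cdot y$, is an
$\OO_K$-lattice of rank $10$.
\end{lemma}

\begin{proof}
By Eq.~(\ref{aw}), $x\cdot y$ is even for all $x,y\in L_1$. The map
$\OO_K/2\OO_K\to\OO_M/2\OO_M$ is injective, so Lemma \ref{eps} gives
$[L_1:2L]=2^5$, and hence $[L:L_1]=2^5$. Thus $L_1$ has determinant $2^{10}$
for $x\cdot y$, and determinant $1$ for $\frac12\,x\cdot y$.
\end{proof}

We now have two $\OO_K$-lattices of rank $10$. The next two lemmas show what
happens when neither of them is $\Z^{10}$.

\begin{lemma}\label{gold}
Suppose that $L=\Z^2\oplus E_8$. Then $\Z^2$ has an orthonormal basis
$e_1,e_2$ with $e_2=\varphi e_1$.
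\end{lemma}

\begin{proof}
Let $e\in\Z^2$ have norm $1$, and let $y$ be the component of $\varphi e$ in
$E_8$. The vector $\sqrt5\,e=2\varphi e-e$ has norm $5$, and its component in
$E_8$ is $2y$. If $y\ne0$, then $2y$ has norm at least $8$, which is
impossible. So $\varphi$ preserves $\Z^2$.

The matrix of $\varphi$ on $\Z^2$ is integral and symmetric, with
characteristic polynomial $X^2-X-1$. If its diagonal entries are $r$ and
$1-r$, and its off-diagonal entry is $s$, then $(2r-1)^2+4s^2=5$. So one
diagonal entry is $0$, and $s=\pm1$. Take for $e_1$ the basis vector with
diagonal entry $0$.
\end{proof}

\begin{lemma}\label{key}
If $K$ is not good, then $N(\delta)=c^2\eta$ for some $c,\eta\in K^*$ with
$\eta\equiv1\pmod4$.
\end{lemma}

\begin{proof}
By Theorem \ref{kneser}, $L=\Z^2\oplus E_8$. Choose $e_1,e_2$ as in Lemma
\ref{gold}, and take the characteristic vector
\[
w=e_1+e_2=\varphi^2e_1=\varphi e_2 .
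\]
Let $\varepsilon$, $\tau$ and $L_1$ be as above. Since $K$ is not good, the
lattice of Lemma \ref{half} is also isometric to $\Z^2\oplus E_8$. So $L_1$
contains exactly four vectors $x$ with $x\cdot x=2$. They must be
$\pm e_1\pm e_2$, because these lie in $w+2L$.

Let $a\in\OO_K$ have even trace. As $\varepsilon\equiv1\pmod2$, we have for
$k=1,2$
\[
(aw)\cdot(\varphi^{-k}w)=\Tr_M(\varepsilon a\varphi^{-k})
\equiv\Tr_K(a)\Tr_{\Q(\sqrt5)}(\varphi^{-k})\equiv0\pmod2 .
\]
Thus $aw$ has even inner product with $e_1$ and with $e_2$, so
$aw\equiv y\pmod{2L}$ for some $y\in E_8$. If $y\cdot y\equiv2\pmod4$, then
$y+2E_8\subset L_1$ contains a vector of $E_8$ of norm $2$. This contradicts
the previous paragraph. Hence $(aw)\cdot(aw)\equiv y\cdot y\equiv0\pmod4$, and
Eq.~(\ref{aw}) gives
\begin{equation}\label{even}
\Tr_K(a^2\tau)\equiv0\pmod2\qquad\text{whenever $\Tr_K(a)$ is even.}
\end{equation}

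Since $w\cdot w=2$, we have $\Tr_K(\tau)=1$. If $\Tr_K(a)$ is odd, then
$\Tr_K(a-1)=\Tr_K(a)-5$ is even. Eq.~(\ref{even}) for $a-1$ then shows that
$\Tr_K(a^2\tau)$ is odd. Therefore
\[
\Tr_K(a^2\tau)\equiv\Tr_K(a)\equiv\Tr_K(a^2)\pmod2
\]
for every $a\in\OO_K$, and $\tau\equiv1\pmod2$ by Eq.~(\ref{nondeg}). Finally,
\[
N(\varepsilon)=1+\Tr_{M/K}(\varepsilon-1)+N(\varepsilon-1)
=1+2(\tau-1)+N(\varepsilon-1)\equiv1\pmod4 .
\]
As $N(\varepsilon)=N(\delta)N(w)^2$, we may take $\eta=N(\varepsilon)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Suppose that $K$ is not good. By Lemma \ref{ideal}, there is a quadratic
character $\chi$ of $Cl^+(K)$ with $\chi(\dd_K)=-1$.

Since $[K:\Q]$ is odd, some prime of $K$ above $5$ has odd ramification index,
and this prime ramifies in $M$. By class field theory,
$N:Cl^+(M)\to Cl^+(K)$ is onto. The Sylow $2$-subgroup of $Cl^+(M)$ is cyclic,
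so $\chi$ is the only character of order two of $Cl^+(K)$, and $\chi\circ N$
is the only one of $Cl^+(M)$.

The conductor of the order $\OO_K[\varphi]$ in $\OO_M$ has the form
$\mathfrak f\OO_M$, where $\mathfrak f$ is an ideal of $\OO_K$. Its product
with the relative different of $M/K$ is generated by $2\varphi-1=\sqrt5$.
Hence all prime factors of $\mathfrak f$ lie above $5$, and
\begin{equation}\label{diff}
\dd_M=\sqrt5\,\dd_K\mathfrak f^{-1}\OO_M,\qquad
N(\dd_M)=5\,(\dd_K\mathfrak f^{-1})^2 .
\end{equation}
Thus $\chi(N(\dd_M))=1$, and $\dd_M$ is a narrow square. So there are $\delta$
and $L$ satisfying Eq.~(\ref{data}).

Put $\Delta=5N(\delta)$. This element is totally positive. By
Eqs.~(\ref{data}) and (\ref{diff}), it generates the square of an ideal. By
Lemma \ref{key}, it is a square times an element congruent to $1$ modulo $4$.
Hence $K(\sqrt\Delta)/K$ is unramified at every place, finite or infinite. If
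this extension were proper, its character would be $\chi$. Then $\chi$ would
factor through the ordinary class group, and Theorem \ref{hecke} would give
$\chi(\dd_K)=1$. Therefore $\Delta=c^2$ for some $c\in K^*$.

The number $\pi=\varphi\sqrt5$ is totally positive, and $N(\pi)=5$. So
$\delta\pi/c$ has norm $1$. By Hilbert's Theorem 90 it equals $z^2/N(z)$ for
some $z\in M^*$. Thus $\delta\pi=\kappa z^2$ with $\kappa\in K^*$, and
$\kappa$ is totally positive. Eqs.~(\ref{data}) and (\ref{diff}) now give
\[
\kappa\,\dd_K\mathfrak f^{-1}\OO_M=(zL)^{-2}.
\]
Since $M/K$ is unramified outside $5$, the ideal $\kappa\dd_K$ has even
valuation at every prime not above $5$. The primes above $5$ are narrow
squares by assumption. So $\dd_K$ is a narrow square, which contradicts
$\chi(\dd_K)=-1$.
\end{proof}

\begin{cor}\label{four}
Let $f$ be a totally real quintic that is irreducible modulo $5$, and suppose
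that the field $K$ defined by $f$ has odd discriminant. If the narrow class
number of $K(\sqrt5)$ is not divisible by $4$, then $f^2$ is the
characteristic polynomial of a symmetric integer matrix.
\end{cor}

\begin{proof}
The only prime of $K$ above $5$ is $5\OO_K$, which is a narrow square. So
Theorem \ref{main} applies.
\end{proof}

We close the section with two remarks.

i) Lemma \ref{key} makes no assumption on class groups. It shows that $K$ is
good whenever Eq.~(\ref{data}) has a solution for which
$K(\sqrt{N(\delta)})/K$ ramifies at a prime above $2$.

ii) Suppose that a root of $f$ generates the ring $\OO_K$, and that $\dd_K$ is
not a narrow square. By Lemma \ref{ideal}, $f$ itself is then not the
characteristic polynomial of a symmetric integer matrix. So the exponent $2$
is the least possible for such $f$.

\section{Two criteria at the prime $2$}

The lattices of this section carry an isometry whose square is $-1$. The first
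criterion says that the primes above $2$ can be ignored in the last assertion
of Lemma \ref{ideal}.

\begin{them}\label{two}
Let $K$ be a totally real quintic field of odd discriminant. Suppose that the
class of $\dd_K$ lies in the subgroup of $Cl^+(K)$ generated by the squares
and the primes above $2$. Then $K$ is good.
\end{them}

\begin{proof}
There are a divisor $\mathfrak a$ of $2\OO_K$, a totally positive $\delta$ and
a fractional ideal $I$ with $\delta I^2\dd_K=\mathfrak a$. For the form
$\Tr_K(\delta xy)$, the dual of $I$ is $I^*=\mathfrak a^{-1}I$. Note that
$2I^*\subset I\subset I^*$. Put
\[
L=\{(x,y)\in I^*\oplus I^*:\ x-y\in I\},\qquad Q(x,y)=\delta(x^2+y^2).
\]
This module is generated by $I\oplus I$ and the vectors $(x,x)$ with
$x\in I^*$, so it is integral. It contains $I\oplus I$ with index
$[I^*:I]=\det I$, so it is unimodular. Hence $L$ is an $\OO_K$-lattice. It has
the $\OO_K$-linear isometries
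\[
\iota(x,y)=(-y,x),\qquad\sigma(x,y)=(x,-y),
\]
and $B(v,\iota v)=0$ for all $v\in L$.

If $L\cong\Z^{10}$, we are done. Otherwise its vectors of norm $1$ are $\pm e$
and $\pm\iota e$ for some $e$, and $w=e+\iota e$ is characteristic. We claim
that $Q(e)$ is a unit at each prime $\mathfrak p$ above $2$.

Let $x\in I^*$ generate $I^*$ at $\mathfrak p$; if
$\mathfrak p\nmid\mathfrak a$, choose it in $I$. Put $v=(x,0)$ if
$\mathfrak p\nmid\mathfrak a$, and $v=(x,x)$ if $\mathfrak p\mid\mathfrak a$.
Then $Q(v)$ is a unit at $\mathfrak p$, so $v,\iota v$ is a basis of $L$ at
$\mathfrak p$. Write $e=av+b\,\iota v$. Then $B(v,w)=(a-b)Q(v)$, and this is a
unit by Lemma \ref{char}. So $Q(e)=(a^2+b^2)Q(v)$ is a unit at $\mathfrak p$,
as claimed.

Now $\sigma e$ has norm $1$. If $\sigma e=\pm e$, then $e$ is $(x,0)$ or
$(0,x)$ with $x\in I$. Hence $Q(e)\in\mathfrak a\dd_K^{-1}$, and the claim
forces $\mathfrak a=\OO_K$. If $\sigma e=\pm\iota e$, then $e=(x,\mp x)$ with
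$x\in I^*$. Hence $Q(e)\in2\mathfrak a^{-1}\dd_K^{-1}$, and the claim forces
$\mathfrak a=2\OO_K$. In both cases $\dd_K$ is a narrow square, so $K$ is good
by Lemma \ref{ideal}.
\end{proof}

The second criterion needs no class group. We say that a quartic $g$
\textit{interlaces} a quintic $f$ if it has a root strictly between any two
consecutive roots of $f$.

\begin{them}\label{res}
Let $f$ be an irreducible totally real quintic, and let $g$ be a quartic that
interlaces it. Suppose that $g\not\equiv f'\pmod2$, and that every prime
factor of the resultant $\operatorname{Res}(f,g)$ is congruent to $1$ modulo
$4$. Then $f^2$ is the characteristic polynomial of a symmetric integer matrix.
\end{them}

\begin{proof}
Let $\theta$ be a root of $f$, and put $K=\Q(\theta)$, $R=\Z[\theta]$ and
$\nu=g(\theta)/f'(\theta)$. By interlacing, $\nu$ is totally positive. By
Euler's formulas, $\Tr_K(\nu)=1$ and the trace dual of $R$ is
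$f'(\theta)^{-1}R$. On $K(i)$ define
\[
(a+bi)\cdot(a'+b'i)=\Tr_K\bigl(\nu(aa'+bb')\bigr).
\]
The dual of $A=R[i]$ is $A^*=g(\theta)^{-1}A$. Put
$m=|\operatorname{Res}(f,g)|=[R:g(\theta)R]$. The group $D=A^*/A$ has order
$m^2$ and is killed by $m$.

By assumption, $m=\gamma\bar\gamma$ with $\gamma$ and $\bar\gamma$ coprime in
$\Z[i]$. So $D=\gamma D\oplus\bar\gamma D$. Complex conjugation exchanges the
two summands, so each has order $m$. The lattice $L=A+\gamma A^*$ is integral,
because $(\gamma x)\cdot(\gamma y)=(mx)\cdot y$ and $mA^*\subset A$. It
contains $A$ with index $m$, so it is unimodular. Multiplication by $\theta$
preserves $L$ and is self-adjoint. It remains to show that $L\cong\Z^{10}$.

Suppose not. The vectors $1$ and $i$ are orthonormal, so $1+i$ is
characteristic by Theorem \ref{kneser}. Hence
\begin{equation}\label{sq}
\Tr_K(\nu a^2)\equiv\Tr_K(\nu a)\pmod2\qquad\text{for all }a\in R .
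\end{equation}
Since $m$ is odd, the pairing $\Tr_K(\nu ab)$ is non-degenerate on $R/2R$. If
$z\in R$ and $z^2\in2R$, then Eq.~(\ref{sq}) shows that $\Tr_K(\nu za)$ is
even for every $a\in R$, so $z\in2R$. Thus $R/2R$ is reduced, and $f$ has odd
discriminant.

Consequently $2$ is unramified in $K$, we have $R/2R=\OO_K/2\OO_K$, and $\nu$
is a unit at $2$. Eqs.~(\ref{frob}), (\ref{nondeg}) and (\ref{sq}) give
$\nu\equiv\nu^2$, so $\nu\equiv1\pmod2$. As $g$ and $f'$ have degree less than
five, this means that $g\equiv f'\pmod2$, a contradiction.
\end{proof}

For an illustration, take
\[
f=X^5-7X^3-4X^2+4X+1,\qquad g=(X^2+X-1)(X^2-1).
\]
The polynomial $f$ is irreducible modulo $2$. We have $f(-1)=-1$ and
$f(1)=-5$, and $f(\rho)=1-\rho>0$ at both roots $\rho$ of $X^2+X-1$. So $f$
alternates in sign at the roots of $g$. It follows that $f$ is totally real
and that $g$ interlaces it. Moreover $|\operatorname{Res}(f,g)|=5$, and modulo
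$2$ we have $g\equiv X^4+X^3+X+1$ and $f'\equiv X^4+X^2$. Theorem \ref{res}
therefore applies to $f$.

The same $f$ shows that the construction needs the hypothesis
$g\not\equiv f'\pmod 2$. The quartic $g_0=(X+2)(X+1)X(X-1)$ also interlaces
$f$, and $|\operatorname{Res}(f,g_0)|=5$, but $g_0\equiv f'\pmod2$. In the
lattice built from $g_0$, the vector $1+i$ is characteristic and has norm $2$.
That lattice is thus $\Z^2\oplus E_8$.

\section{Concluding remarks and open problems}

We have proved Elgamal's conjecture, and with it the quintic case of the
Estes--Guralnick conjecture, under three arithmetic hypotheses. Both
conjectures remain open for general quintics. By Theorems \ref{main} and
\ref{two}, a counterexample whose field $K$ has odd discriminant must have
both of the following properties.

\begin{enumerate}
\item[(a)] Some quadratic character of $Cl^+(K)$ takes the value $-1$ on
$\dd_K$ and the value $1$ on every prime above $2$.
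\item[(b)] Either some prime of $K$ above $5$ is not a narrow square, or
$Cl^+(K(\sqrt5))$ has $2$-rank at least two.
\end{enumerate}

We have not been able to exclude such fields. It is natural to try other
fields $\Q(\sqrt d)$ with $d\equiv1\pmod4$ in place of $\Q(\sqrt5)$. However,
Lemma \ref{gold} uses the inequality $5<8$, and its proof already fails for
$d=13$. Finding a substitute for that lemma would be one way to enlarge the
class of fields known to be good.

\end{document}
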